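\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCA}{\textup{\textsf{RCA}}_{0}}
\newcommand{\RCAo}{\textup{\textsf{RCA}}_{0}^{\omega}}
\newcommand{\ACAo}{\textup{\textsf{ACA}}_{0}^{\omega}}
\newcommand{\WKL}{\textup{\textsf{WKL}}_{0}}
\newcommand{\QFAC}{\textup{\textsf{QF-AC}}}

\begin{document}
\title[Bernstein approximation and weak K\"onig's lemma]{A short route from weak K\"onig's lemma to Bernstein approximation of discontinuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
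Reverse Mathematics classifies theorems by the axioms needed to prove them. Within this program, Sanders showed that weak K\"onig's lemma is equivalent to several approximation theorems for discontinuous functions by Bernstein polynomials. We give a short and complete proof of this result. Stirling's formula and the de Moivre--Laplace theorem are replaced by a finite inequality, obtained by pairing binomial weights about their mean. The case distinction on the existence of discontinuous functions is replaced by one application of $\Sigma^0_1$-separation. As a by-product, the convergence theorem for bounded functions is proved in the base theory, and countable choice disappears from all the equivalences.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Aim and motivation}
Reverse Mathematics (RM) asks which axioms a given theorem requires, and typically answers by proving the theorem equivalent to those axioms over a weak base theory. This paper concerns the RM of the \emph{Bernstein polynomials} of a function $f$ on $I:=[0,1]$:
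\[
B_n(f,x):=\sum_{k=0}^n f(k/n)\,p_{n,k}(x),\qquad p_{n,k}(x):=\binom nk x^k(1-x)^{n-k}.
\]
Bernstein (\cite{bern}) proved that they converge uniformly to $f$ when $f$ is continuous. If $f$ is merely bounded and has one-sided limits at $x\in(0,1)$, then
\begin{equation}\label{jump}
\lim_{n\to\infty}B_n(f,x)=\frac{f(x+)+f(x-)}{2},
\end{equation}
a result due to Chlodovsky (\cite{chlo}) and Herzog and Hill (\cite{HH}). The main theorem of Sanders' paper, \cite[Theorem 2.3]{san}, states that versions of \eqref{jump} for cadlag, $U_0$, regulated, and locally bounded functions are equivalent to weak K\"onig's lemma $\WKL$. The base theory is Kohlenbach's $\RCAo$, extended for the last two classes by the choice axiom $\QFAC^{0,1}$.

\smallskip

Our aim is to give a simpler proof of this theorem. It appears below as Theorem~\ref{main}, without $\QFAC^{0,1}$ and with one necessary correction (Remark~\ref{fix}). The other equivalences in \cite{san} are not treated here. Both the analytic and the logical part of the argument are simplified.

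\smallskip

The analytic difficulty is to show that the binomial distribution puts about half of its mass on each side of its mean. In \cite[Theorem 2.2]{san}, this step is sketched in the stronger system $\ACAo$, through Stirling's formula, the de Moivre--Laplace theorem, and the Gaussian integral. The quantitative treatment in \cite[\S5]{AGM} uses Stirling's formula and the Berry--Esseen theorem. One could also use the Stirling-free proof of de Moivre's theorem in \cite{JR}, or the location of the binomial median in \cite{KB}. All these results say more than is needed. We observe that the differences between weights placed symmetrically about the mean, up to rounding, all have the same sign. Since the mean controls their first moment, their sum must be small (Lemma~\ref{half}). Only finite sums and products occur.

\smallskip

The logical difficulty is to pass from local to global bounds for a third-order function. The proof in \cite{san} distinguishes whether or not Kleene's quantifier $\exists^2$ exists. If it does, sequential compactness and choice are used. If it does not, all functions are continuous by \cite[Prop.~3.12]{koh2}, and the uniform continuity theorem of \cite{NS} applies. We give one direct argument for all cases (Lemma~\ref{compact}). It needs no choice because Bernstein polynomials only involve values at rationals.

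\smallskip

Several ingredients are borrowed. Comparing the two sides of a binomial distribution about its mean goes back at least to Simmons (\cite{sim}). The sign condition in Lemma~\ref{half} is called \emph{right-skewness} in \cite{FPP}, where it is verified for Poisson laws by the same kind of ratio computation, and where the binomial case with integer mean is noted. The telescoping sum in that lemma is de Moivre's (see \cite{DZ}), and the estimate \eqref{cheb} is Bernstein's. The test points in Lemma~\ref{compact} adapt a construction of Normann, used for continuous functions in \cite[Prop.~4.10]{koh1} and \cite[Theorem 2.3]{NS}. What we add is the deduction of \eqref{jump} from right-skewness and the mean, and the observation that test points work without continuity.

\subsection{Preliminaries and definitions}

\subsubsection{Reverse Mathematics}
We work in $\RCAo$ (\cite{koh2}). Reals are fast-converging Cauchy sequences, and a function $f:I\to\R$ is a map on such sequences that respects equality of reals. The base theory contains $\QFAC^{1,0}$, which is quantifier-free choice of numbers depending on type-one objects, and it proves the axioms of $\RCA$. The only results that we use without proof, apart from elementary algebra, are the following.

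\begin{thm}[$\RCA$; {\cite[IV.1.2 and IV.4.4]{simpson}}]\label{known}
Each of the following is equivalent to $\WKL$.
\begin{itemize}
\item \textup{(Heine--Borel)} Every sequence of open intervals covering $I$ has a finite sub-covering.
\item \textup{($\Sigma^0_1$-separation)} If $\varphi_0,\varphi_1$ are $\Sigma^0_1$-formulas and no $n$ satisfies both, then there is $\alpha:\N\to\{0,1\}$ such that $\varphi_e(n)$ implies $\alpha(n)=e$, for $e=0,1$.
\end{itemize}
\end{thm}

If $(z_i)_{i\in\N}$ is a sequence in $I$, then $(f(z_i))_{i\in\N}$ is a sequence of reals, whatever $f:I\to\R$ may be. Strict inequalities involving the $f(z_i)$ are therefore ordinary $\Sigma^0_1$-formulas, with this sequence as a parameter. Finite sums and products of reals are handled by $\Pi^0_1$-induction. For a real $u\geq0$, the integer $\lfloor u\rfloor$ is the least $m$ with $u<m+1$, which exists by the $\Sigma^0_1$ least number principle.

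\subsubsection{Some definitions}
Continuity and limits have their epsilon-delta meaning, and no moduli are assumed. The function classes are those of \cite{san}.

\begin{defi}
A function $f:I\to\R$ is
\begin{itemize}
\item \emph{locally bounded} if each $x\in I$ has a neighbourhood in $I$ on which $f$ is bounded,
\item \emph{regulated} if $f(x+)$ exists for $x\in[0,1)$ and $f(x-)$ exists for $x\in(0,1]$,
\item \emph{cadlag} if it is regulated and $f(x)=f(x+)$ for $x\in[0,1)$,
\item a \emph{$U_0$-function} if it is regulated and $f(x)$ lies in the closed interval with endpoints $f(x-)$ and $f(x+)$, for $x\in(0,1)$.
\end{itemize}
\end{defi}
Directly from the definitions, regulated functions are locally bounded, and continuous functions belong to all four classes.

\subsubsection{Binomial weights}
Given $n\geq1$ and $x\in I$, we write $y:=1-x$, $\sigma:=\sqrt{nxy}$, and $p_k:=p_{n,k}(x)$, with $p_k:=0$ for integers $k$ outside $[0,n]$. The binomial theorem gives
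\begin{equation}\label{moments}
\sum_k p_k=1,\qquad \sum_k kp_k=nx,\qquad \sum_k(k-nx)^2p_k=\sigma^2,
\end{equation}
and the definition of $p_k$ gives
\begin{equation}\label{rec}
(k+1)\,y\,p_{k+1}=(n-k)\,x\,p_k.
\end{equation}
Let $M,\eps,\delta>0$. Suppose that $|u_k|\leq 2M$ for all $k\leq n$, and that $|u_k|\leq\eps$ whenever $|k/n-x|<\delta$. Then $|u_k|\leq\eps+2M(k/n-x)^2/\delta^2$ for all $k\leq n$. By \eqref{moments} and $xy\leq\frac14$,
\begin{equation}\label{cheb}
\Big|\sum_{k=0}^n u_kp_k\Big|\leq\eps+\frac{M}{2n\delta^2}.
\end{equation}

\section{Equivalences for weak K\"onig's lemma}
We prove \eqref{jump} in the base theory for functions bounded on the rationals, obtain such bounds from $\WKL$, and then collect the equivalences.

\smallskip

First of all, the following lemma takes the place of the de Moivre--Laplace theorem.

\begin{lem}[$\RCA$]\label{half}
Let $0<x\leq\frac12$, $n\geq 1$, and $m:=\lfloor nx\rfloor$. Then $p_k\leq1/\sigma$ for all $k$, and
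\[
D:=\sum_{k\geq m}p_k-\sum_{k<m}p_k\quad\text{satisfies}\quad D^2\leq 3/\sigma.
\]
\end{lem}

\begin{proof}
To bound the weights, put $t_k:=kyp_k$. By \eqref{rec} we have $t_{k+1}=(n-k)xp_k$, so
\[
t_k-t_{k+1}=(k-nx)p_k\qquad\text{and}\qquad xt_k+yt_{k+1}=\sigma^2p_k.
\]
Telescoping the first identity and using Cauchy--Schwarz yields $t_k\leq\sum_i|i-nx|p_i\leq\sigma$ for all $k$. The second identity now gives $p_k\leq1/\sigma$.

\smallskip

Next, put $d_j:=p_{m+j}-p_{m-1-j}$ for $0\leq j\leq n$, so that $D=\sum_jd_j$. We claim that $d_j\geq0$. This is trivial for $j\geq m$, so let $j<m$ and note that $2m\leq n$. By \eqref{rec}, the ratio $r_k:=p_k/p_{k-1}$ equals $x(n+1-k)/(yk)$ for $1\leq k\leq n$. Since $x(n+1-m)\geq ym$ and $x\leq y$, we have
\[
r_m\geq1\qquad\text{and}\qquad r_{m-i}\,r_{m+i}=\frac{x^2(n+1-m)^2-x^2i^2}{y^2m^2-y^2i^2}\geq1\quad(0<i<m).
\]
Hence $p_{m+j}/p_{m-1-j}=r_{m-j}\cdots r_{m+j}\geq1$, as claimed.

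\smallskip

Finally, \eqref{moments} gives
\[
\sum_j(2j+1)d_j=\sum_k(2k-2m+1)p_k=2(nx-m)+1<3.
\]
As $0\leq d_j\leq1/\sigma$, we conclude that
\[
D^2=\sum_jd_j\Big(d_j+2\sum_{i<j}d_i\Big)\leq\frac1\sigma\sum_j(2j+1)d_j\leq\frac3\sigma.\qedhere
\]
\end{proof}

Secondly, we deduce convergence at a jump. This contains \cite[Theorem 2.2]{san} and lowers its base theory from $\ACAo$ to $\RCAo$.

\begin{thm}[$\RCAo$]\label{point}
Let $f:I\to\R$ be bounded on $I\cap\Q$. Then \eqref{jump} holds at every $x\in(0,1)$ where $f(x-)$ and $f(x+)$ exist.
\end{thm}

\begin{proof}
Replacing $f(t)$ by $f(1-t)$ and $x$ by $1-x$ if necessary, we may assume $x\leq\frac12$. Put $a:=f(x-)$ and $b:=f(x+)$, and let $M>0$ bound $|a|$, $|b|$, and $|f|$ on $I\cap\Q$. Given $\eps>0$, take $\delta>0$ such that $|f-a|\leq\eps$ on $I\cap(x-\delta,x)$ and $|f-b|\leq\eps$ on $I\cap(x,x+\delta)$.

For $n\geq1$, let $m$ and $D$ be as in Lemma~\ref{half}. Define $u_k:=f(k/n)-a$ for $k<m$, $u_m:=0$, and $u_k:=f(k/n)-b$ for $k>m$. Then
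\[
B_n(f,x)-\frac{a+b}2=\sum_{k=0}^n u_kp_k+\big(f(m/n)-b\big)p_m+\frac{b-a}2\,D.
\]
Since $k/n<x$ for $k<m$ and $k/n>x$ for $k>m$, the estimate \eqref{cheb} applies to the sum. Lemma~\ref{half} bounds the other two terms, so
\[
\Big|B_n(f,x)-\frac{a+b}2\Big|\leq\eps+\frac M{2n\delta^2}+\frac{2M}\sigma+M\sqrt{\frac3\sigma}.
\]
As $\sigma=\sqrt{nxy}$, this is below $2\eps$ for all large $n$.
\end{proof}

Thirdly, we turn to compactness. To apply Heine--Borel, we must enumerate intervals on which $f$ obeys a given bound, although obeying a bound is a universal condition. The remedy is to test the bound at a single point, chosen to be a counterexample whenever a rational counterexample exists.

\begin{lem}[$\RCAo+\WKL$]\label{compact}
Let $f:I\to\R$ be given.
\begin{enumerate}
\item If $f$ is locally bounded, then it is bounded on $I\cap\Q$.
\item If $f$ is continuous and $\eps>0$ is rational, there is $\delta>0$ such that $|f(q)-f(x)|\leq\eps$ for all $x\in I$ and $q\in I\cap\Q$ with $|q-x|<\delta$.
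\end{enumerate}
\end{lem}

\begin{proof}
Let $(a_i,\rho_i,c_i,r_i)_{i\in\N}$ list all quadruples of rationals with $a_i\in I$ and $\rho_i,r_i>0$. Put
\[
U_i:=(a_i-\rho_i,a_i+\rho_i),\qquad J_i:=I\cap[a_i-2\rho_i,a_i+2\rho_i]=[v_i,w_i].
\]
For each $i$, search for a rational $t\in I$ satisfying the $\Sigma^0_1$-condition
\[
|f(v_i+t(w_i-v_i))-c_i|>r_i.
\]
If the search succeeds, expand the first $t$ found in binary by long division, with $1=0.11\ldots$. For $e=0,1$, let $\varphi_e(i,j)$ say that the $i$-th search succeeds and that the $j$-th digit obtained is $e$. These formulas are $\Sigma^0_1$ and incompatible. Let $\alpha$ separate them, and define
\[
z_i:=v_i+(w_i-v_i)\sum_{j\geq 0}\alpha(i,j)\,2^{-j-1}\in J_i.
\]
If the $i$-th search succeeds, then $z_i$ equals the rational point that it found, so $|f(z_i)-c_i|>r_i$. Call $i$ \emph{good} if $|f(z_i)-c_i|<r_i$. This is a $\Sigma^0_1$-condition, and by construction
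\begin{equation}\label{good}
|f-c_i|<r_i\text{ on }J_i\quad\Longrightarrow\quad i\text{ is good}\quad\Longrightarrow\quad|f-c_i|\leq r_i\text{ on }J_i\cap\Q.
\end{equation}

If $f$ is locally bounded, the first implication shows that the $U_i$ with $i$ good cover $I$. The good indices can be enumerated, so Heine--Borel gives a finite set $F$ of them such that the $U_i$ with $i\in F$ cover $I$. By the second implication, $\max_{i\in F}(|c_i|+r_i)$ bounds $|f|$ on $I\cap\Q$.

If $f$ is continuous, the good indices with $r_i\leq\eps/2$ already give a covering. Choose $F$ among these and put $\delta:=\min_{i\in F}\rho_i$. For $x\in I$, take $i\in F$ with $x\in U_i$. Every $q\in I\cap\Q$ with $|q-x|<\delta$ lies in $J_i$, so $|f(q)-c_i|\leq\eps/2$. By continuity, also $|f(x)-c_i|\leq\eps/2$, and (b) follows.
\end{proof}

We can now prove the main theorem. Say that $f:I\to\R$ has the \emph{Bernstein property} if \eqref{jump} holds at every $x\in(0,1)$ where both one-sided limits exist, and if the convergence is moreover uniform in case $f$ is continuous on $I$. The items below are lettered as in \cite[Theorem 2.3]{san}, where (e)--(g) carry the extra assumption $\QFAC^{0,1}$.

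\begin{thm}[$\RCAo$]\label{main}
The following are equivalent.
\begin{enumerate}
\item $\WKL$.
\item A function $f:I\to\R$ is continuous on $I$ if and only if $B_n(f,\cdot)$ converges to $f$ uniformly on $(0,1)$.
\item Every cadlag $f:I\to\R$ has the Bernstein property.
\item Every $U_0$-function $f:I\to\R$ has the Bernstein property.
\item Every regulated $f:I\to\R$ has the Bernstein property.
\item Every locally bounded $f:I\to\R$ has the Bernstein property.
\item Item \textup{(f)} restricted to any fixed class containing the continuous functions.
\end{enumerate}
\end{thm}

\begin{proof}
First of all, assume $\WKL$ and let $f$ be locally bounded. By Lemma~\ref{compact}(a), some $M>0$ bounds $|f|$ on $I\cap\Q$, so Theorem~\ref{point} gives \eqref{jump}. If $f$ is continuous, then $M$ bounds $|f|$ on all of $I$. Given a rational $\eps>0$, take $\delta$ from Lemma~\ref{compact}(b) and apply \eqref{cheb} to $u_k:=f(k/n)-f(x)$. This yields
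\[
|B_n(f,x)-f(x)|\leq\eps+\frac M{2n\delta^2}\qquad\text{for all }x\in I.
\]
We have proved (f), hence its special cases (c), (d), (e), and (g), as well as the forward direction of (b).

For the other direction of (b), note that $B_n(f,0)=f(0)$ and $B_n(f,1)=f(1)$. Uniform convergence to $f$ on $(0,1)$ is thus uniform convergence on $I$, and a uniform limit of polynomials is continuous.

\smallskip

Secondly, assume one of (b)--(g). Then every continuous $f:I\to\R$ is within distance $1$ of a polynomial on $(0,1)$, and is therefore bounded on $I$. To derive Heine--Borel, let the intervals $(a_i,b_i)$, $i\in\N$, cover $I$ and define
\[
g(x):=\sum_{i\geq0}2^{-i}\max\big(0,\min(1,\,x-a_i,\,b_i-x)\big).
\]
This function is Lipschitz and positive on $I$. Applying $\QFAC^{1,0}$ to
\[
(\forall x\in I)(\exists k\in\N)\big(g(x)>2^{-k}\big)
\]
provides the lower bounds needed to define $1/g$ as a function on $I$. It is continuous, so $1/g<2^N$ on $I$ for some $N$. The terms with $i>N$ contribute at most $2^{-N}$ to $g(x)$. Hence every $x\in I$ lies in some $(a_i,b_i)$ with $i\leq N$, and $\WKL$ follows by Theorem~\ref{known}.
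\end{proof}

Finally, we explain the one change made to the original statement.

\begin{rem}[The endpoints in item (b)]\label{fix}
In the arXiv version of \cite[Theorem 2.3]{san}, item (b) has `continuous on $(0,1)$' where we have `continuous on $I$'. Read literally, that item is false. The indicator function $f$ of $\{0\}$ is continuous on $(0,1)$, but $B_n(f,x)=(1-x)^n$ does not tend to $0$ uniformly there. Our item (b) contains both implications that are argued for in \cite{san}: continuity on $I$ gives uniform convergence, and uniform convergence gives continuity on $(0,1)$.
\end{rem}

\end{document}
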